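\documentclass[aps,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\bQ}{{\overline Q}}
\newcommand{\tal}{{\widetilde\alpha}}
\newcommand{\td}{{\widetilde d}}
\newcommand{\op}{{\mathsf p}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Generalized Pad\'e approximants in analytic QCD:\\
exact convergence rate and an optimal geometric improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The renormalization scale invariant generalization of diagonal Pad\'e approximants has been observed numerically to converge in analytic QCD models. We determine its rate of convergence for positive characteristic functions with exponential tails. The error at order $M$ decreases only as a power, with the exact exponent $(p+q)h/\pi$. Here $u=p$ and $u=-q$ are the leading renormalons, and $h$ is the half-width of the strip in $\ln Q^2$ in which the coupling is analytic. For the leading-$\beta_0$ Adler function the exponent is $3$ for couplings with a mass gap and $6$ for the minimal analytic coupling. We also obtain the amplitude of the leading error term. We then construct a scale invariant approximant which uses the same $2M$ coefficients and converges geometrically whenever the renormalons are poles of bounded order at the integers. For the same Adler function its error decreases by a factor $6.85$, respectively $13.9$, per unit of $M$. We prove that no method based on these coefficients achieves a better ratio on this class of observables.
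\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intr}

Two obstacles stand in the way of using perturbative QCD at low momenta. The running coupling $a(Q^2)=\alpha_s(Q^2)/\pi$ has Landau singularities, which spacelike observables cannot have, and the perturbation series diverge. Analytic QCD models remove the first obstacle by replacing $a(Q^2)$ with a coupling $\A_1(Q^2)$ holomorphic outside the negative semiaxis \cite{ShS,CCEM,EE,delta}. The second obstacle remains, and some resummation is needed.

Diagonal Pad\'e approximants are independent of the renormalization scale (RScl) when the running is one-loop \cite{Gardi}. Brodsky et al.\ \cite{BEGKS} identified them with Gaussian quadratures for Neubert's momentum distribution \cite{Neubert}, and found that the Landau pole prevents their convergence. An exactly RScl invariant generalization was constructed in Refs.~\cite{GC}. Cveti\v{c} and K\"ogerler \cite{CK} applied it in four analytic QCD models. For the leading-$\beta_0$ (LB) Adler function at $Q^2=2\ {\rm GeV}^2$ they found rapid convergence up to the order $M=7$. Further tests and applications followed \cite{later}, and the construction was recently extended to general series with a scale invariance \cite{CK26}.

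The theorems of Ref.~\cite{CK26} concern scale invariance and formal order, and the evidence for convergence quoted there is numerical. For a positive distribution, convergence as such follows from the classical theory of Gaussian quadrature \cite{Freud}. To our knowledge, however, no rate has been established. Other methods work in the Borel plane, with conformal mappings \cite{conf} or Pad\'e approximants \cite{BMO}. We know of no proof of geometric convergence of the resummed observable for them.

Here we find the exact rate of the generalized Pad\'e approximants, which turns out to be a power law, and we give an approximant that converges geometrically with the best possible ratio. In Sec.~\ref{sec:recap} we recall the method. Section~\ref{sec:rate} contains its rate of convergence, and Sec.~\ref{sec:new} the new approximant. In Sec.~\ref{sec:adler} we verify the assumptions for the LB Adler function and the Bjorken sum rule, in the models of Ref.~\cite{CK}. Section~\ref{sec:concl} is a summary. The proofs are in the Appendices.

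\section{Recapitulation of the method}
\label{sec:recap}

In analytic QCD a spacelike observable is expanded in logarithmic derivatives of the coupling,
\begin{equation}
\D(Q^2)\sim\sum_{n\ge0}\td_n(\mu^2/Q^2)\,\widetilde\A_{n+1}(\mu^2),\qquad
\widetilde\A_{n+1}(\mu^2)=\frac{(-1)^n}{\beta_0^n\,n!}\frac{d^n\A_1(\mu^2)}{d(\ln\mu^2)^n}.
\label{series}
\end{equation}
As in Ref.~\cite{CK}, the exact value with which approximants are compared is the integral
\begin{equation}
\D(Q^2)=\int_{-\infty}^{\infty}dx\,w(x)\,f(L+x),\qquad
f(L)\equiv\A_1(\Lambda^2e^L),\qquad L\equiv\ln(\bQ^2/\Lambda^2).
\label{D}
\end{equation}
The scale $\bQ^2$ is a fixed multiple of $Q^2$. In the LB case $\bQ^2=Q^2e^{-5/3}$ in the $\overline{\rm MS}$ convention, and $w(x)=F_\D(e^x)$ is the characteristic function \cite{Neubert}. Representations of this form are also used to model full observables \cite{GC19}. Expanding $f$ in Eq.~(\ref{D}) gives the Borel transform
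\begin{equation}
B_\mu(u)\equiv\sum_{n\ge0}\frac{\td_n(\mu^2/Q^2)}{n!\,\beta_0^n}\,u^n=\Big(\frac{\mu^2}{\bQ^2}\Big)^{u}B(u),\qquad
B(u)=\int dx\,w(x)\,e^{-ux}.
\label{B}
\end{equation}
Thus the first $N$ coefficients, at any RScl, are equivalent to the first $N$ moments of $w$.

The generalized Pad\'e approximant of order $M$ is
\begin{equation}
\G_M(Q^2)=\sum_{j=1}^M\tal_j\,\A_1(\bQ^2e^{x_j}),\qquad
\sum_{j=1}^M\tal_j\,x_j^n=\int dx\,w(x)\,x^n\quad(n=0,\dots,2M-1).
\label{G}
\end{equation}
It is RScl invariant and reproduces $2M$ terms of the series (\ref{series}). For $w>0$ it is the Gaussian quadrature of the integral (\ref{D}), so the $x_j$ are real and the $\tal_j$ positive \cite{BEGKS}.

Throughout, $f$ is real and bounded on the real axis, and no restriction is placed on the loop order. We characterize the model by
\begin{equation}
h=\sup\{y:\ f\ \text{has a bounded analytic continuation to}\ |\Im L|<y\},
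\label{h}
\end{equation}
and assume $0<h<\infty$. The letters $c$ and $C$ denote positive constants.

\section{Convergence in analytic QCD models}
\label{sec:rate}

In this Section we assume that $w$ is measurable and that, for some $p,q>0$ and $\gamma\ge0$,
\begin{equation}
c\le\frac{w(x)}{w_0(x)}\le C(1+|x|)^{\gamma},\qquad w_0(x)=\frac1{e^{-px}+e^{qx}}.
\label{hyp}
\end{equation}
The leading infrared and ultraviolet renormalons are then at $u=p$ and $u=-q$. We put
\begin{equation}
\kappa=\frac{p+q}{\pi},\qquad\varphi=\frac{\pi p}{p+q},
\end{equation}
and define, for $\Im z>0$, the zero-free analytic function
\begin{equation}
S(z)=\frac{(2\sin\varphi)^{i\kappa z}}{2\pi}\,e^{(p-q)z/2}\,\Gamma^2\Big(\frac{1-i\kappa z}{2}\Big)
\exp\left\{\frac1{i\pi}\int dx\Big[\frac1{x-z}-\frac{x}{1+x^2}\Big]\ln\frac{w(x)}{w_0(x)}\right\}.
\label{S}
\end{equation}
On the real axis $|S|=w$.

\medskip\noindent{\bf Theorem 1.} {\it Let $w$ satisfy Eq.~(\ref{hyp}).
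\begin{enumerate}
\item The approximants converge uniformly in $Q^2>0$, with the exact exponent $\kappa h$:
\begin{equation}
\limsup_{M\to\infty}\frac{\ln\sup_{Q^2>0}|\D(Q^2)-\G_M(Q^2)|}{\ln M}=-\frac{(p+q)\,h}{\pi}.
\label{exponent}
\end{equation}
\item Let $\A_1(Q^2)=\int_0^\infty d\nu(\sigma)/(\sigma+Q^2)$, where $\nu$ is a real measure with $\int|d\nu|/\sigma<\infty$. There are real phases $\chi_M$, depending only on $w$, such that uniformly in $Q^2>0$
\begin{equation}
\D-\G_M=\frac{4\pi}{M^{p+q}}\left\{\Re\Big[e^{i\chi_M}\!\int\frac{d\nu(\sigma)}{\sigma}
\Big(\frac{\sigma}{\bQ^2}\Big)^{i\kappa\ln M}S\Big(\ln\frac{\sigma}{\bQ^2}+i\pi\Big)\Big]+o(1)\right\}.
\label{asym}
\end{equation}
\end{enumerate}}

Several models \cite{CCEM,delta} parametrize the low-energy spectral function by delta functions. For them the power law cannot be improved even on a short interval of momenta.

\medskip\noindent{\bf Corollary.} {\it Let $\nu$ in part 2 be the sum of an absolutely continuous measure and of $K\ge1$ terms $r_k\delta(\sigma-\sigma_k)d\sigma$, with $r_k\ne0$ and distinct $\sigma_k$. On any interval $I=[Q_1^2,Q_2^2]$ with $0<Q_1^2<Q_2^2$, and for all large $M$,
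\begin{equation}
c\,M^{-(p+q)}\le\max_I|\D-\G_M|\le C\,M^{-(p+q)}.
\label{twosided}
\end{equation}
For $K=1$,
\begin{equation}
\lim_{M\to\infty}M^{p+q}\max_I|\D-\G_M|=\frac{4\pi|r_1|}{\sigma_1}\,\max_I\Big|S\Big(\ln\frac{\sigma_1}{\bQ^2}+i\pi\Big)\Big|.
\label{const}
\end{equation}}

The proofs are in Appendices~\ref{app:R} and \ref{app:T1}. They compare $w$ with Meixner--Pollaczek weights, a device used for $L^2$ approximation in Ref.~\cite{BK}. Related results on orthogonal polynomials are the relative asymptotics of Ref.~\cite{Lopez} and the strong asymptotics for the weights $\exp(-|x|^\beta)$ of Ref.~\cite{KM}. We need the quadrature remainder for asymmetric weights whose ratio to the reference weight is unbounded, and we derive it directly.

\section{A geometrically convergent approximant}
\label{sec:new}

The approximant (\ref{G}) makes no use of the positions of the renormalons. In the LB approximation these positions are known beforehand, and the singularities are poles of low order. Accordingly, for an integer $m\ge1$, let ${\cal B}_m$ be the space of meromorphic functions $B(u)$, real on the real axis, whose poles lie at nonzero integers and have order at most $m$, and for which
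\begin{equation}
\|B\|\equiv\sup\big\{(1+|u|)^2|B(u)|:\ {\rm dist}(u,\mathbb Z\setminus\{0\})\ge1/4\big\}<\infty.
\label{class}
\end{equation}
Each such $B$ defines, by Eq.~(\ref{B}), a continuous $w(x)=O(e^{-|x|/2})$, and hence an observable (\ref{D}). Neither the positivity of $w$ nor the residues are assumed known.

The idea is to move all the poles from the Borel transform into the coupling. The function
\begin{equation}
g(u)=\Big(\frac{\sin\pi u}{\pi u}\Big)^mB(u)
\label{g}
\end{equation}
is entire. The compensating factor $(\pi u/\sin\pi u)^m$ is the Laplace transform of $k_m$, the $m$-fold convolution of $k_1$, where
\begin{equation}
k_1(x)=\frac1{4\cosh^2(x/2)},\qquad k_2(x)=\frac{x\coth(x/2)-2}{4\sinh^2(x/2)}.
\end{equation}
We therefore introduce the smeared coupling
\begin{equation}
\Psi(L)=\int dx\,k_m(x)\,f(L+x).
\label{Psi}
\end{equation}
For $m=1$ this is the familiar dispersive transformation from timelike to spacelike quantities; cf.\ Ref.~\cite{BBB} for its use with renormalon chains. Since $k_1$ is analytic for $|\Im x|<\pi$ and decays exponentially, the contour in each convolution can be shifted. Hence $\Psi$ is analytic for $|\Im L|<h+m\pi$ and bounded in every narrower strip.

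Given $N$ coefficients of the series (\ref{series}), we define
\begin{equation}
\HH_N(Q^2)=\sum_{j=1}^N\omega_j\,\Psi(L+z_j),\qquad z_j=i\,m\pi\cos\frac{(2j-1)\pi}{2N},
\label{H}
\end{equation}
where the weights solve the linear (Vandermonde) system
\begin{equation}
\Big(\frac{\mu^2}{\bQ^2}\Big)^u\sum_{j=1}^N\omega_j\,e^{-uz_j}=\Big(\frac{\sin\pi u}{\pi u}\Big)^mB_\mu(u)+O(u^N).
\label{weights}
\end{equation}
The terms of Eq.~(\ref{H}) are real or occur in conjugate pairs. The new approximant shares the two defining properties of $\G_M$:
\begin{enumerate}
\item It is exactly RScl invariant, because by Eq.~(\ref{B}) a change of $\mu$ multiplies both sides of Eq.~(\ref{weights}) by the same factor.
\item It reproduces $N$ terms of the series. Indeed, the Borel transform of its expansion in the $\widetilde\A_{n+1}(\mu^2)$ is the left-hand side of Eq.~(\ref{weights}) times $(\pi u/\sin\pi u)^m$.
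\end{enumerate}

Let $\varrho_*(Q^2)$ be the sum of the semiaxes of the largest ellipse with foci $\pm1$ inside which $t\mapsto\Psi(L+im\pi t)$ is analytic. This function is analytic for $|\Re t|<1+h/(m\pi)$, so
\begin{equation}
\varrho_*(Q^2)\ge\varrho_h\equiv1+\frac h{m\pi}+\sqrt{\Big(1+\frac h{m\pi}\Big)^2-1}\;>1.
\label{rho}
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\it
\begin{enumerate}
\item For each $1<\varrho<\varrho_h$ there is a constant $C$ such that, for all $B\in{\cal B}_m$, all $N$ and all $Q^2>0$,
\begin{equation}
|\D(Q^2)-\HH_N(Q^2)|\le C\,\|B\|\,\varrho^{-N}.
\label{upper}
\end{equation}
At fixed $Q^2$ the same holds for each $1<\varrho<\varrho_*(Q^2)$.
\item Fix the coupling, $Q^2$, $B_0\in{\cal B}_m$, $\epsilon>0$ and an integer $J\ge0$. Let ${\cal U}$ be the set of $B\in{\cal B}_m$ such that $\|B-B_0\|\le\epsilon$ and $B-B_0$ has no poles in $|u|\le J$. For any sequence of functions $\Phi_N$ of the first $N$ coefficients, linear or not,
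\begin{equation}
\limsup_{N\to\infty}\Big[\sup_{B\in{\cal U}}|\D(Q^2)-\Phi_N|\Big]^{1/N}\ge\frac1{\varrho_*(Q^2)}.
\label{lower}
\end{equation}
\item If $f$ has a singular point on the line $\Im L=h$, then $\inf_{Q^2}\varrho_*(Q^2)=\varrho_h$.
\end{enumerate}}

The proof is in Appendix~\ref{app:T2}. The ratio attained by $\HH_N$ is thus optimal for each coupling and each $Q^2$ separately. By part 2, it cannot be improved even if finitely many renormalon residues are supplied exactly.

\section{Application to the Adler function}
\label{sec:adler}

The Borel transform of the LB Adler function is \cite{BB}
\begin{equation}
B(u)=\frac{32}{3(2-u)}\sum_{k\ge2}\frac{(-1)^k\,k}{[k^2-(1-u)^2]^2}.
\label{BAdler}
\end{equation}
With $v=1-u$ we have $k/(k^2-v^2)^2=[(k-v)^{-2}-(k+v)^{-2}]/(4v)$. Hence $B=O(|u|^{-2})$ away from the poles, and $B\in{\cal B}_2$.

To check Eq.~(\ref{hyp}), we use $\int dx\,e^{vx}(1+k|x|)e^{-k|x|}=4k^3/(k^2-v^2)^2$ and the convolution theorem. They give
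\begin{equation}
w(x)=\frac83\,e^{2x}\int_x^\infty dy\,e^{-y}\sum_{k\ge2}\frac{(-1)^k}{k^2}(1+k|y|)\,e^{-k|y|}.
\end{equation}
The factor $(1+k|y|)e^{-k|y|}$ does not increase with $k$, so the alternating sum lies between $5/9$ of its first term and that term. Thus $w$ is positive and continuous, of order $e^{2x}$ as $x\to-\infty$, and of order $xe^{-x}$ as $x\to+\infty$. Equation~(\ref{hyp}) holds with $p=2$, $q=1$, $\gamma=1$.

For the LB Bjorken sum rule \cite{BrK},
\begin{equation}
B(u)=\frac{3+u}{3(1-u^2)(1-u^2/4)},\qquad
w(x)=\frac19\begin{cases}8e^x-5e^{2x},&x<0,\\ 4e^{-x}-e^{-2x},&x>0,\end{cases}
\end{equation}
so that $p=q=m=1$.

It remains to find $h$. The CCEM model \cite{CCEM}, the EE models \cite{EE} and the models of Refs.~\cite{delta} have a mass gap: $\A_1$ is analytic in the cut plane and also at $Q^2=0$, and it is bounded in each sector $|\arg Q^2|\le y<\pi$. Then $h\ge\pi$. Analyticity at $Q^2=0$ gives $f(L+i\pi)=f(L-i\pi)$ for large negative $L$. If $h>\pi$, this identity would extend $f$ to a bounded periodic entire function, i.e., a constant. Hence $h=\pi$.

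The minimal analytic (MA) model \cite{ShS} behaves differently. We use the two-loop scheme of Ref.~\cite{CK}, with $c_1=\beta_1/\beta_0>0$. Regard $a$ as a function of $L$, and let $L_0$ be the Landau point. The variable $v=1+1/(c_1a)$ obeys
\begin{equation}
(\beta_0/c_1)(L-L_0)=v-1-\ln v .
\end{equation}
The derivative of the right-hand side has positive imaginary part for $\Im v>0$. It therefore maps that half-plane conformally, and its boundary values show that the image is $\{\Im>-\pi\}\setminus[0,\infty)$. Consequently $a(L)$ is analytic for all $\Im L>0$, and by reflection for $\Im L<0$. Moreover, $1/a=\beta_0L+c_1\ln|L|+O(1)$ at infinity in horizontal strips. The spectral function
\begin{equation}
\rho_1(s)=\frac{a(s-i\pi)-a(s+i\pi)}{2i}
\end{equation}
is thus analytic for $|\Im s|<\pi$, and is $O(|s|^{-2})$ in narrower strips. Shifting the contour in $f(L)=\pi^{-1}\int ds\,\rho_1(s)/(1+e^{L-s})$ gives $h\ge2\pi$. The identity $f(L)-f(L-2\pi i)=a(L)-a(L-2\pi i)$ holds for $\Im L=\pi$, hence for $0<\Im L<2\pi$. It shows that $f$ diverges at $L_0+2\pi i$. Therefore $h=2\pi$.

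\begin{table}[h]
\caption{Exact rates of $\G_M$ and $\HH_{2M}$, both built from $2M$ coefficients, in the sense of Theorems 1 and 2. The numbers are $\varrho_h^2=(7+3\sqrt5)/2$, $7+4\sqrt3$ and $17+12\sqrt2$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{llll}
LB observable & coupling & $\G_M$ & $\HH_{2M}$\\ \hline
Adler & mass gap ($h=\pi$) & $M^{-3}$ & $6.85^{-M}$\\
Adler & MA ($h=2\pi$) & $M^{-6}$ & $13.9^{-M}$\\
Bjorken & mass gap ($h=\pi$) & $M^{-2}$ & $13.9^{-M}$\\
Bjorken & MA ($h=2\pi$) & $M^{-4}$ & $34.0^{-M}$
\end{tabular}
\end{ruledtabular}
\end{table}

The resulting rates are collected in Table~\ref{t1}. For the CCEM model, which has one delta function, Eq.~(\ref{const}) applies with $r_1/\sigma_1=f_1^2/s_1$ in the notation of Ref.~\cite{CK}.

We report no new numerical evaluations, but the published ones are consistent with Theorem 1. For $M=3,\dots,7$, the CCEM row of Table III of Ref.~\cite{CK} gives
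\[
M^3(\D-\G_M)\approx-0.06,\quad 0.06,\quad 0.04,\quad -0.11,\quad 0.03,
\]
with a rounding uncertainty of up to $10^{-4}M^3$. These numbers oscillate without visible decay, as Eq.~(\ref{asym}) suggests. The MA row of that table is already stable at $M=3$, in line with the doubled exponent.

\section{Conclusions}
\label{sec:concl}

For positive characteristic functions obeying Eq.~(\ref{hyp}), the generalized Pad\'e approximants converge in analytic QCD uniformly in $Q^2$, but only as a power of the order. The exponent is the distance between the two leading renormalons times $h/\pi$. When the renormalons are poles at the integers, the RScl invariant approximant (\ref{H}) turns this power law into geometric convergence. It needs no positivity, and its ratio is the best possible.

Both results describe large orders, and they do not say which method is more accurate with the four known terms of the full Adler function. The coupling may be of any loop order, but we have verified the assumptions on the observable only in the LB approximation. Beyond it the renormalons are expected to become branch points. Theorem 1 still applies to these if Eq.~(\ref{hyp}) holds, whereas Theorem 2 does not.

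\appendix

\section{The quadrature remainder}
\label{app:R}

Let $\E_M[F]=\int dx\,w(x)F(x)-\sum_j\tal_jF(x_j)$, and $R_M(z)=\E_M[1/(z-x)]$.

\medskip\noindent{\bf Lemma.} {\it Under the assumption (\ref{hyp}), for each $y>0$, all $M\ge M_0(y)$ and all real $s$,
\begin{equation}
|R_M(s+iy)|\le C_y\,M^{-\kappa y}(1+|s|)^{-4}.
\label{Rbound}
\end{equation}
Moreover, there are real $\chi_M$ such that, locally uniformly in $\Im z>0$,
\begin{equation}
R_M(z)=2\pi\,e^{i\chi_M}M^{i\kappa z}S(z)\,[1+o(1)].
\label{Rasym}
\end{equation}}

We rescale by $X=\kappa x/2$, $Z=\kappa z/2$, $W(X)dX=w(x)dx$, and write $n=M$, $Y=\Im Z$. The remainder $\widehat R_n(Z)$ for $W$ satisfies $R_M(z)=(\kappa/2)\widehat R_n(Z)$. For a given weight, $\op_k$ are the orthonormal polynomials, and
\[
K_n(Z,\zeta)=\sum_{k<n}\op_k(Z)\overline{\op_k(\zeta)},\qquad
K_n(Z)\equiv K_n(Z,Z)=\max_{\deg T<n}\frac{|T(Z)|^2}{\int|T|^2W}.
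\]
We write $F^\#(Z)=\overline{F(\bar Z)}$.

Let $H^2$ be the Hardy space of the upper half-plane, with the norm of $L^2(dX)$ and the reproducing kernel $i/[2\pi(Z-\bar\zeta)]$. We use two standard facts \cite{Garnett}. If $O$ is a bounded outer function, then $OH^2$ is dense in $H^2$. If $O$ is outer, $U\in H^2$, and $OU$ has boundary values in $L^2$, then $OU\in H^2$.

\subsection{Reference weights}

For $\lambda\ge1/2$ put
\begin{equation}
\Delta_\lambda(Z)=(2\pi)^{-1/2}(1-e^{-2i\varphi})^{\lambda+iZ}\,\Gamma(\lambda-iZ),\qquad W_\lambda(X)=|\Delta_\lambda(X)|^2 .
\end{equation}
These are the Meixner--Pollaczek weights \cite{KLS}. Their orthonormal polynomials are $\op_k=[k!/\Gamma(k+2\lambda)]^{1/2}P_k$, where
\begin{equation}
G(t)\equiv\sum_{k\ge0}P_k(Z)\,t^k=(1-te^{i\varphi})^{-\lambda+iZ}(1-te^{-i\varphi})^{-\lambda-iZ}.
\label{gen}
\end{equation}
The off-diagonal recurrence coefficients are $a_n=\sqrt{n(n+2\lambda-1)}/(2\sin\varphi)$.

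We have $W_{1/2}(X)=2\sin\varphi\;w_0(x)$. For $\lambda-1/2\in\mathbb N$, the ratio $\Delta_\lambda/\Delta_{1/2}$ is a polynomial of degree $\lambda-1/2$ with zeros in the lower half-plane, hence outer. By Eq.~(\ref{hyp}) we can fix such a $\lambda$ with
\begin{equation}
c\,W_{1/2}\le W\le C\,W_\lambda .
\end{equation}
Let $O_1$ be an outer function with $|O_1|^2=W/W_{1/2}$, and put $\Delta=\Delta_{1/2}O_1$. Then $|\Delta|^2=W$ on the real axis, and $O_2=\Delta/\Delta_\lambda$ is outer and bounded. Up to a constant phase, $S(z)=(\kappa/2)\Delta(Z)^2$.

For any of the reference weights, Darboux's method \cite{Szego} applied to Eq.~(\ref{gen}) gives, locally uniformly in $Y\ge0$,
\begin{equation}
\sqrt{2\pi n}\;\op_n(Z)=\frac{e^{in\varphi}n^{-iZ}}{\Delta_\lambda(Z)}+\frac{e^{-in\varphi}n^{iZ}}{\Delta_\lambda^\#(Z)}+O(n^{Y-1}).
\end{equation}
Define $E_n=(\pi a_n/\sin\varphi)^{1/2}(\op_n-e^{-i\varphi}\op_{n-1})$. It has no zeros in $Y\ge0$, because $\Im(\op_n/\op_{n-1})\ge0$ there. The second Darboux term cancels in $E_n$, and the first cancels in $E_n^\#$. After multiplying $E_n$ by a suitable constant phase we obtain
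\begin{equation}
n^{iZ}\Delta_\lambda(Z)E_n(Z)\to1\quad(Y\ge0),\qquad\Theta_n\equiv E_n^\#/E_n\to0\quad(Y>0),
\label{En}
\end{equation}
both locally uniformly. The Christoffel--Darboux formula reads
\[
\frac{K_n(Z,\zeta)}{E_n(Z)\overline{E_n(\zeta)}}=\frac{i}{2\pi}\,\frac{1-\Theta_n(Z)\overline{\Theta_n(\zeta)}}{Z-\bar\zeta}.
\]
The right-hand side is the reproducing kernel of $H^2\ominus\Theta_nH^2$. Thus $T\mapsto T/E_n$ maps the polynomials of degree less than $n$, with the norm of $L^2(W_\lambda)$, isometrically onto this subspace. Since $\Theta_n\to0$, the projections onto it converge to the identity on reproducing kernels, and hence strongly on $H^2$.

\subsection{Proof of Eq.~(\ref{Rbound})}

Let $\deg T<n$ and $T(Z)=1$. The quadrature is exact for the polynomials $(1-T^2)/(Z-X)$ and $TT^\#$. Hence $\widehat R_n(Z)$ is the quadrature error of $T^2/(Z-X)$, and $|\widehat R_n(Z)|\le(2/Y)\int|T|^2W$. Minimizing over $T$ gives
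\[
|\widehat R_n(Z)|\le\frac{2}{Y K_n(Z;W)}\le\frac{C}{YK_n(Z;W_\lambda)}.
\]
It suffices to show that $K_n(Z;W_\lambda)\ge c\,n^{2Y}(1+|X|)^4$ for $Z=X+iY$ with $Y$ fixed. Put $\delta=4(\lambda+|Z|)/n$, and let $\delta_0$ be a small constant.

If $\delta>\delta_0$, then $n\le C|Z|$. The trial polynomial $X^k$, with a fixed integer $k\ge Y+2$, gives $K_n\ge c|Z|^{2k}$ for $n>k$, which is enough.

If $\delta\le\delta_0$, let $r=1-\delta$ and $\Sigma=\sum_k|P_k(Z)|^2r^{2k}$. On $|t|=r$ we have $|tG'/G|\le2(\lambda+|Z|)/\delta=n/2$. By Parseval's identity, $\sum_kk|P_k|^2r^{2k}\le n\Sigma/2$, so the terms with $k<n$ contribute at least $\Sigma/2$. Therefore $K_n\ge c\,n^{1-2\lambda}\Sigma$.

Fix $\eta>0$ with $2\eta<\min(\varphi,\pi-\varphi)$, and take
\[
t=e^{-i\varphi}\Big(1-\frac{3\delta e^{i\vartheta}}{\cos\vartheta}\Big),\qquad\vartheta=\frac\pi2-\varphi\mp2\eta\quad\text{for}\ \pm X\ge0 .
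\]
For small $\delta_0$ we have $|t|\le1-2\delta$, and $\arg(1-te^{-i\varphi})$ is within $\eta$ of $\pi/2-\varphi$. Equation~(\ref{gen}) then gives $|G(t)|\ge c\,\delta^{-\lambda-Y}e^{\eta|X|}$, and the Cauchy--Schwarz inequality gives $\Sigma\ge\delta|G(t)|^2$. Altogether
\[
K_n(Z;W_\lambda)\ge c\,n^{2Y}(\lambda+|Z|)^{1-2\lambda-2Y}e^{2\eta|X|},
\]
which implies the required bound.

\subsection{The kernel of $W$}

From here on $K_n$ and $\op_n$ belong to $W$. Fix $\zeta$ with $\Im\zeta>0$. Let $u_n$ be $K_n(\cdot,\zeta)/\sqrt{K_n(\zeta)}$ times a phase, chosen so that $V_n(Z)=n^{iZ}\Delta(Z)u_n(Z)$ is positive at $\zeta$. Then $\|V_n\|_{L^2}=1$. We claim that
\begin{equation}
V_n(Z)\to\sqrt{\frac{\Im\zeta}{\pi}}\;\frac{i}{Z-\bar\zeta}
\label{Vn}
\end{equation}
both in $L^2(\mathbb R)$ and locally uniformly in $Y>0$.

First use the reference weight $W_\lambda$. Take $U\in H^2$, let $U_n$ be its projection onto $H^2\ominus\Theta_nH^2$, and let $T_n=E_nU_n$. By Eq.~(\ref{En}), $|T_n|W_\lambda^{1/2}\to|U|$ in $L^2$ on bounded intervals. The full norms, which equal $\|U_n\|$, tend to $\|U\|$, so the convergence holds in $L^2(\mathbb R)$. As $O_2$ is bounded, $\int|T_n|^2W\to\|O_2U\|^2$. With $T_n$ as a trial polynomial we get $\liminf V_n(\zeta)\ge|(O_2U)(\zeta)|/\|O_2U\|$. Since $O_2H^2$ is dense,
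\begin{equation}
\liminf V_n(\zeta)\ge(4\pi\Im\zeta)^{-1/2}.
\label{liminf}
\end{equation}

Next use the reference weight $W_{1/2}$ and its $E_n$. The functions $u_n/E_n$ are bounded in $H^2$, because $W_{1/2}\le W/c$. Let $U$ be any of their weak limit points. By Eq.~(\ref{En}), along the corresponding subsequence $V_n\to V\equiv O_1U$ locally uniformly in $Y>0$. The convergence is also weak in $L^2(\mathbb R)$, since $O_1$ is bounded on bounded intervals and $\|V_n\|=1$. Hence $\|V\|\le1$ and $V\in H^2$.

The only element of the unit ball of $H^2$ with $V(\zeta)\ge(4\pi\Im\zeta)^{-1/2}$ is the normalized reproducing kernel. By Eq.~(\ref{liminf}), $V$ is this kernel. Its norm is one, so the weak convergence is strong, and Eq.~(\ref{Vn}) follows. In particular,
\begin{equation}
4\pi Y\,K_n(Z)\,|n^{iZ}\Delta(Z)|^2\to1\qquad(Y>0).
\label{Kn}
\end{equation}

\subsection{Proof of Eq.~(\ref{Rasym})}

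Take $\zeta=i$ and $F_n=-i\sqrt\pi\,(Z+i)u_n$. By Eq.~(\ref{Vn}),
\begin{equation}
n^{iZ}\Delta F_n\to1\quad\text{locally uniformly in $Y>0$, and in }L^2\big(dX/(1+X^2)\big).
\label{Fn}
\end{equation}
By the Christoffel--Darboux formula, $F_n$ is a linear combination of $\op_n$ and $\op_{n-1}$, and $|F_n|^2-|F_n^\#|^2$ is a constant multiple of $YK_n(Z)$. Evaluation at $Z=i$, where $F_n^\#=0$, shows that the constant is $4\pi$. Equations (\ref{Kn}) and (\ref{Fn}) then give $F_n^\#/F_n\to0$, locally uniformly by Vitali's theorem. Also, $F_n$ and $F_n^\#$ are independent, so the real polynomial $\op_n$ is proportional to $e^{i\alpha_n}F_n+e^{-i\alpha_n}F_n^\#$ for some real $\alpha_n$.

For $\deg T<n$, the quadrature is exact for $[(\op_nT)(Z)-(\op_nT)(X)]/(Z-X)$, and $\op_n$ vanishes at the nodes. Hence $\op_n(Z)T(Z)\widehat R_n(Z)=\int dX\,\op_nTW/(Z-X)$. The choice $T=F_n/(X+i)$ gives
\begin{equation}
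F_n(Z)^2\Big[1+e^{-2i\alpha_n}\frac{F_n^\#(Z)}{F_n(Z)}\Big]\widehat R_n(Z)
=\int dX\,\frac{(Z+i)\,\big[F_n^2+e^{-2i\alpha_n}|F_n|^2\big]W}{(Z-X)(X+i)} .
\end{equation}
By Eq.~(\ref{Fn}), up to an error $o(1)$ we may replace $|F_n|^2W$ in the integral by $1$, and $F_n^2W$ by $n^{-2iX}\bar\Delta/\Delta$. The term with $n^{-2iX}$ tends to zero by the Riemann--Lebesgue lemma. The other equals $-2\pi i\,e^{-2i\alpha_n}$, by residues. Thus
\[
\widehat R_n(Z)=-2\pi i\,e^{-2i\alpha_n}\,n^{2iZ}\Delta(Z)^2\,[1+o(1)]
\]
locally uniformly, which is Eq.~(\ref{Rasym}).

\section{Proof of Theorem 1 and of the Corollary}
\label{app:T1}

Let $F$ be bounded and analytic in a strip containing $|\Im z|\le y$. We apply Cauchy's formula to $F(x)-F(0)$ and use $\E_M[1]=0$. This gives
\begin{equation}
\E_M[F]=\frac1{2\pi i}\Big(\int_{\Im z=-y}-\int_{\Im z=y}\Big)dz\,F(z)R_M(z),\qquad R_M(\bar z)=\overline{R_M(z)}.
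\label{contour}
\end{equation}

{\it Part 1.} Put $e_M(L)=\E_M[f(L+x)]=\D-\G_M$. Equations (\ref{contour}) and (\ref{Rbound}) give $\|e_M\|_\infty\le CM^{-\kappa y}$ for every $y<h$.

Conversely, suppose that this bound holds for some $y>0$. We show that $h\ge y$. Passing from $f$ to $e_M$ multiplies the plane wave $e^{-i\xi L}$ by $\varepsilon_M(\xi)=\E_M[e^{-i\xi x}]$. For $\xi>0$ the lower integral in Eq.~(\ref{contour}) vanishes by Jordan's lemma. The Lemma and dominated convergence then yield
\begin{equation}
e^{-i\chi_M}\varepsilon_M(\kappa\ln M+t)\to i\int_{\Im z=1}dz\,e^{-itz}S(z),
\end{equation}
together with two $t$-derivatives, locally uniformly in $t$. The limit is not identically zero, so it has no zeros on some interval $|t-t_0|\le2\delta$.

Choose a smooth even function $b$ supported in $[-\delta,\delta]$, with $\sum_{k\in\mathbb Z}b(\xi-k\delta)=1$. Let $f_k$ be obtained from $f$ by the Fourier multiplier $b(\xi-k\delta)$. For large $k$ there is an $M$ with $|\kappa\ln M+t_0-k\delta|\le\delta$. Then $f_k$ is obtained from $e_M$ by the multiplier $b(\xi-k\delta)/\varepsilon_M(\xi)$. This multiplier has support of fixed length and is bounded in $C^2$, so its convolution kernel is bounded in $L^1$, uniformly in $k$. Therefore $\|f_k\|_\infty\le Ce^{-y\delta|k|}$, where negative $k$ are covered because $f$ is real.

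Each $f_k$ is entire of exponential type at most $(|k|+1)\delta$, so $|f_k(L)|\le e^{(|k|+1)\delta|\Im L|}\|f_k\|_\infty$. The series $f=\sum_kf_k$ thus converges uniformly in each closed substrip of $|\Im L|<y$. Hence $h\ge y$, and Eq.~(\ref{exponent}) follows.

{\it Part 2.} We have $f(L+x)=\int(d\nu/\sigma)(1+e^{x-s})^{-1}$, where $s=\ln(\sigma/\bQ^2)$. Apply Eq.~(\ref{contour}) to $F(z)=(1+e^{z-s})^{-1}$ and move the contours to $\Im z=\pm2\pi$, where $|F|\le1$. The poles at $s\pm i\pi$ have residue $-1$. By Eq.~(\ref{Rbound}),
\[
\E_M[F]=2\Re R_M(s+i\pi)+O(M^{-2(p+q)})
\]
uniformly in $s$. By the two parts of the Lemma,
\[
M^{p+q}R_M(s+i\pi)-2\pi e^{i\chi_M}M^{i\kappa s}S(s+i\pi)\to0,
\]
also uniformly in $s$. Integration with $d\nu/\sigma$ gives Eq.~(\ref{asym}).

{\it Corollary.} The absolutely continuous part contributes $o(1)$ to the braces in Eq.~(\ref{asym}), uniformly on $I$, by the Riemann--Lebesgue lemma. With $\tau=\kappa\ln M$ and $\ell_k=\ln(\sigma_k/\Lambda^2)$, the rest is $\Re[e^{i(\chi_M-\tau L)}A_\tau(L)]$, where
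\[
A_\tau(L)=\sum_{k=1}^K\frac{r_k}{\sigma_k}\,e^{i\tau\ell_k}\,S(\ell_k-L+i\pi).
\]
The functions $A_\tau$ are equicontinuous, while the prefactor makes a full turn over a distance $2\pi/\tau\to0$. The maximum over $I$ of the modulus of the real part is therefore $\max_I|A_\tau|+o(1)$. For $K=1$ this is Eq.~(\ref{const}).

Distinct translates of a nonzero integrable function are linearly independent, as the Fourier transform shows. By analyticity, the translates of $S$ remain independent on $I$. Hence $\max_I|A_\tau|$ is a norm of the coefficient vector, whose entries have fixed nonzero moduli. This proves Eq.~(\ref{twosided}).

\section{Proof of Theorem 2}
\label{app:T2}

{\it Part 1.} Equation~(\ref{class}), together with the maximum principle in the discs around the integers, gives $|g(u)|\le C\|B\|(1+|u|)^{-m-2}e^{m\pi|\Im u|}$. By the Paley--Wiener theorem,
\begin{equation}
g(u)=\int_{-m\pi}^{m\pi}d\theta\,\hat g(\theta)\,e^{-iu\theta},\qquad|\hat g(\theta)|\le C\|B\| .
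\end{equation}
We claim that
\begin{equation}
\D(Q^2)=\int_{-m\pi}^{m\pi}d\theta\,\hat g(\theta)\,\Psi(L+i\theta).
\label{rep}
\end{equation}
For $f(L)=e^{-uL}$ with imaginary $u$ we have $\Psi=(\pi u/\sin\pi u)^mf$, and both sides equal $B(u)e^{-uL}$. In general, replace $f$ by $fe^{-\epsilon L^2}$. Its Fourier transform decays exponentially because $h>0$, whereas $|\pi u/\sin\pi u|^m|e^{-iu\theta}|$ grows at most polynomially for imaginary $u$ and $|\theta|\le m\pi$. Equation~(\ref{rep}) then follows by superposition. As $\epsilon\to0$, the modified $f$ converges boundedly in each strip $|\Im L|\le y<h$. Dominated convergence on the shifted contours defining $\Psi$ proves the claim.

Equation~(\ref{weights}) states that $\sum_j\omega_jz_j^n=\int d\theta\,\hat g(\theta)(i\theta)^n$ for $n<N$. So $\HH_N$ is the integral (\ref{rep}) with $\psi(t)\equiv\Psi(L+im\pi t)$ replaced by its interpolation polynomial at the zeros of the Chebyshev polynomial $T_N$.

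If $|\psi|\le\psi_\varrho$ inside the ellipse with parameter $\varrho$, its Chebyshev coefficients are bounded by $2\psi_\varrho\varrho^{-k}$. The interpolant of $T_k$, for $k\ge N$, is zero or plus or minus a Chebyshev polynomial of lower degree. The interpolation error on $[-1,1]$ is therefore at most $4\psi_\varrho\varrho^{-N}/(1-\varrho^{-1})$. This proves Eq.~(\ref{upper}). For $\varrho<\varrho_h$ the bound $\psi_\varrho$ can be chosen independent of $L$.

{\it Part 2.} We use the standard argument of exhibiting two observables with the same data. Let $\Pi(u)=\prod_{j=1}^J(1-u^2/j^2)^m$ and $k=m+2+2mJ$. In terms of the Jacobi polynomials $P_N^{(k,k)}$, define
\begin{equation}
b_N(u)=\Pi(u)\Big(\frac{\pi u}{\sin\pi u}\Big)^m\,i^N\!\int_{-1}^1dt\,(1-t^2)^kP_N^{(k,k)}(t)\,e^{-im\pi ut}.
\end{equation}
This function is real on the real axis by parity, has no poles in $|u|\le J$, and is $O(u^N)$ by orthogonality.

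We integrate by parts $k$ times, with no boundary terms. Using $|P_N^{(k,k)}|\le\binom{N+k}{k}$ and Markov's inequality for derivatives, we bound the integral by $CN^C(1+|u|)^{-k}e^{m\pi|\Im u|}$. Hence $b_N\in{\cal B}_m$ and $\|b_N\|\le CN^C$. By Eq.~(\ref{rep}), the observable belonging to $b_N$ has the value
\begin{equation}
c_N=i^N\int_{-1}^1dt\,(1-t^2)^kP_N^{(k,k)}(t)\,\big[\Pi(\partial_L)\Psi\big](L+im\pi t).
\end{equation}

A solution of a linear differential equation with constant coefficients continues analytically to any simply connected domain in which the inhomogeneous term is analytic. Thus $\Pi(\partial_L)\Psi$ and $\Psi$ have the same largest ellipse of analyticity. By Theorem 9.1.1 of Ref.~\cite{Szego}, the upper limit of the $N$th roots of the moduli of the Jacobi coefficients of a function is the reciprocal of the parameter of this ellipse. Therefore $\limsup|c_N|^{1/N}=1/\varrho_*(Q^2)$.

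The two functions $B_0\pm\epsilon\,b_N/\|b_N\|$ belong to ${\cal U}$ and have the same first $N$ coefficients. For one of them the error of $\Phi_N$ is at least $\epsilon|c_N|/\|b_N\|$. This proves Eq.~(\ref{lower}).

{\it Part 3.} Let $(\delta\Psi)(L)=\Psi(L+i\pi)-\Psi(L-i\pi)$. The plane-wave argument of part 1 gives $\delta^m\Psi=(2\pi i)^mf^{(m)}$. If $\inf\varrho_*>\varrho_h$, the translated ellipses cover a strip wider than $|\Im L|<h+m\pi$, and $\Psi$ is analytic there. The identity then continues $f$ across the whole line $\Im L=h$, contrary to the assumption.

\end{document}
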